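\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assump}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\CR}{C_{\mathbb{R}}}
\newcommand{\DR}{D_{\mathbb{R}}}

\begin{document}

\title{Capping the Cascade: A Short Proof of the Mean-Field Limit for Contagion with Common Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ledger and S{\o}jmark showed that the limit points of a contagious particle system with common noise solve a conditional McKean--Vlasov problem and have jumps of minimal size. We give a short proof of this theorem under weaker hypotheses. The rule that resolves default cascades is rewritten as an inequality for the capped loss, and this inequality passes to the limit by the portmanteau theorem. No moment bounds, small-time estimates for the particles, or martingale problems are needed. We also give a short proof of their second theorem, which says that the common noise can both provoke and prevent a blow-up.
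\end{abstract}

\section{Introduction}

The subject of this paper is the conditional McKean--Vlasov problem
\begin{equation}\label{MV}\tag{MV}
\begin{cases}
X_t=X_0+\sqrt{1-\rho^2}\,B_t+\rho B^0_t-\alpha L_t,\\[2pt]
L_t=\P(\tau\le t\mid B^0),\qquad \tau=\inf\{t\ge0:X_t\le0\},
\end{cases}
\end{equation}
and its derivation from a finite particle system. The starting point $X_0>0$ and the Brownian motions $B$ and $B^0$ are independent, the parameters satisfy $\alpha>0$ and $0\le\rho<1$, and the loss $L$ is c\`adl\`ag with $L_0=0$. Mass absorbed at the origin drags the surviving mass down, and this can make $L$ jump. Such a jump is called a \emph{blow-up}.

The equation does not determine the size of a jump. Write $\nu_{t-}=\P(X_{t-}\in\cdot\,,\,t\le\tau\mid B^0)$, with $X_{0-}=X_0$ and $L_{0-}=0$. The \emph{minimality constraint}, or physical jump condition, requires that almost surely
\begin{equation}\label{eq:min}
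\Delta L_t=J(\nu_{t-})\quad\text{for all }t\ge0,\qquad\text{where}\quad J(\nu):=\inf\{x>0:\nu([0,\alpha x])<x\}.
\end{equation}

Ledger and S{\o}jmark \cite{LS} prove two theorems about this model. The principal one \cite[Thm.~3.2]{LS} allows a drift and time-dependent coefficients. It states that the empirical measures of the particle system have limit points, and that these are `relaxed' solutions obeying the minimality constraint. The other \cite[Thm.~2.1]{LS} states that, for $\rho>0$ and any deterministic starting point, the probability of a blow-up lies strictly between $0$ and $1$. We prove both, as Theorems \ref{thm:main} and \ref{thm:blowup}, using only textbook results.

The main observation is the following. Fix a level $c$, and let the particles be pushed down by the capped loss $L^N\wedge c$ in place of the true loss $L^N$. Then a proportion at least $L^N_t\wedge c$ of them still reaches the origin by time $t$. This is a lower bound on the mass of a closed set, so it survives weak limits. In the limit, taking $c=1$ gives half of the equation for $L$. Taking $c\in[L_{t-},L_t]$ gives $\Delta L_t\le J(\nu_{t-})$ for all $t$ at once. Taking $t=0$ gives $L_0=0$, which is all that is needed for convergence in Skorokhod's M1 topology.

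\subsection{Background and earlier proofs}

Equations such as \eqref{MV} describe excitatory neurons \cite{DIRT}, default contagion \cite{HLS,NS}, and the freezing of a supercooled liquid \cite{DNS,LS2}. Physical solutions were introduced by Delarue, Inglis, Rubenthaler and Tanr\'e \cite{DIRT}, who obtained them as M1 limit points of a particle system without common noise.

The proof in \cite{LS} builds on that work. It obtains tightness from a small-time estimate on $L^N$, and the upper bound on the jumps from a second estimate based on eighth moments. The limiting dynamics are identified through a martingale problem. A further martingale argument, using Young integrals, shows that the idiosyncratic noise is independent of the limiting measure. All four steps are absent from the proof below.

The closest later work is that of Cuchiero, Rigger and Svaluto-Ferro \cite{CRS}. They simplified the tightness step for the model without drift or common noise, while still identifying the limit by a martingale argument. With common noise, solutions have also been built by a fixed point theorem \cite{NS}, by smoothing the feedback \cite{HPRRS}, and as minimal solutions \cite{LS2}. These three constructions do not concern the limit points of the particle system. For a state-dependent drift, \cite{HPRRS} quotes the lower bound on the jumps from \cite{LS}.

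\subsubsection*{Ideas taken from elsewhere}

From \cite{CRS} we take the splitting of a path into a continuous and a monotone part, the compact space of loss functions, and the upper semicontinuity of the hitting event. Writing the empirical measure as a continuous image of the empirical measure of the noises goes back to Tanaka \cite{Tanaka}; see also \cite{CDFM}. The fact that a particle crosses the origin as soon as it touches it is used as in \cite{DIRT,LS}.

Our lower bound on the jumps starts from the same comparison as \cite[Prop.~2.7]{DIRT} and \cite[Prop.~1.2]{HLS}. In \cite{DIRT}, the drift is then overcome by a bootstrap on square-root lower bounds. In \cite[Prop.~3.5]{LS}, it is overcome by downward fluctuations of the common noise, which are not available where $\rho$ vanishes. We use a telescoping sum, which treats all correlations alike.

In Section \ref{sec:blowup}, the Gaussian density test and the steering of $B^0$ along straight lines come from \cite{LS}. Two direct arguments replace the moment method and the no-crossing lemma used there.

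\subsection{Plan of the paper}

Section \ref{sec:blowup} treats blow-ups and is independent of the rest. Section \ref{sec:limit} states and proves the convergence theorem. Section \ref{sec:filtration} checks a routine property of the filtration and comments on finite time horizons.

\section{On provoking and preventing blow-ups}\label{sec:blowup}

\begin{thm}[Blow-ups]\label{thm:blowup}
Let $\alpha>0$, and let $L$ solve \eqref{MV} and \eqref{eq:min} with $X_0=x_0>0$.
\begin{itemize}
\item[(i)] If $\rho=0$, then $L$ has a blow-up when $x_0$ is sufficiently small, and none when $x_0\ge5\alpha/4$.
\item[(ii)] If $\rho>0$, then $0<\P(L\text{ has a blow-up})<1$ for every $x_0$.
\end{itemize}
\end{thm}

We freeze a realisation of $y:=\rho B^0$ and $L$, and write $\P^1$ for probability with respect to $W:=\sqrt{1-\rho^2}B$ alone. For almost every realisation,
\[
X_t=x_0+y_t+W_t-\alpha L_t\quad\text{and}\quad L_t=\P^1(\tau\le t)\qquad\text{for all }t\ge0.
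\]

\begin{lem}[Forcing a jump]\label{lem:force}
Choose $t_0>0$ so that $E:=\{\sup_{s\le t_0}|W_s|\le\alpha/9\}$ satisfies $\P^1(E)>2/3$. If $L_{t_0}\ge2/3$, and $y_t-y_s\le\alpha/9$ for all $s\le t\le t_0$, then $L$ jumps in $[0,t_0]$.
\end{lem}

\begin{proof}
Otherwise there are $r<t\le t_0$ with $L_r=1/3$ and $L_t=2/3$. The events $\{\tau\le r\}$ and $\{\tau>t\}$ have probability $1/3$, so both meet $E$. The first gives an $s\le r$ with $x_0+y_s\le\alpha/3+\alpha/9$. The second gives $x_0+y_t>2\alpha/3-\alpha/9$. Hence $y_t-y_s>\alpha/9$, a contradiction.
\end{proof}

\begin{lem}[Excluding a jump]\label{lem:avert}
There are $0<t_1<t_2$, depending only on $x_0$, $\alpha$ and $\rho$, such that $\Delta L_t=0$ in each of the following cases:
\begin{itemize}
\item[(a)] $t\ge t_2$;
\item[(b)] $x_0+y_t\ge5\alpha/4$;
\item[(c)] $t\le t_1$, and $y\ge-x_0/4$ on $[0,t_1]$.
\end{itemize}
\end{lem}

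\begin{proof}
For $t>0$, let $p_t$ be the density of $W_t$ and put $a_t:=x_0+y_t-\alpha L_{t-}$. The measure $\nu_{t-}$ is dominated by the law of $a_t+W_t$, so \eqref{eq:min} gives $\Delta L_t=0$ whenever $p_t(a_t)<1/\alpha$. This proves (a), since $\sup_ap_t(a)\to0$ as $t\to\infty$. It also proves (b), since then $a_t\ge\alpha/4$, and $\sup_tp_t(a)=(2\pi e)^{-1/2}a^{-1}<1/(4a)$ for $a>0$.

For (c), take $t_1\in(0,t_2)$ so small that $p_t(x_0/2)<1/\alpha$ for $t\le t_1$ and
\[
\alpha\,\P^1\Bigl(\min_{s\le t_1}W_s\le-x_0/2\Bigr)<x_0/4.
\]
Let $r:=\inf\{t:\alpha L_t\ge x_0/4\}$. For $t\le r\wedge t_1$ we have $a_t\ge x_0/2$, so $\Delta L_t=0$. If $r\le t_1$, it follows that $X\ge x_0/2+W$ on $[0,r]$. The display then gives $\alpha L_r<x_0/4$, contrary to the definition of $r$. Thus $r>t_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blowup}]
(i) Here $y=0$. As $x_0\downarrow0$, we have $L_{t_0}\ge\P^1(\min_{s\le t_0}W_s\le-x_0)\to1$, so Lemma \ref{lem:force} applies for small $x_0$. The second claim is Lemma \ref{lem:avert}(b).

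(ii) Wiener measure has full support. So, with positive probability, $y$ stays within $\alpha/18$ of $s\mapsto-(x_0+\alpha)s/t_0$ on $[0,t_0]$. Then $X_{t_0}<0$ on $E$, so $L_{t_0}>2/3$, and Lemma \ref{lem:force} yields a blow-up. Likewise, with positive probability, $y$ stays within $x_0/4$ of $s\mapsto2\alpha s/t_1$ on $[0,t_2]$. Then cases (c), (b) and (a) of Lemma \ref{lem:avert} cover $[0,t_1]$, $[t_1,t_2]$ and $[t_2,\infty)$ respectively, and there is no blow-up.
\end{proof}

\section{From finite cascades to the mean-field limit}\label{sec:limit}

\subsection{The particles and their cascade rule}

Let $X^1_0,X^2_0,\dots$ have law $\nu_0$, and let $B^0,B^1,\dots$ be Brownian motions, all mutually independent. For $i=1,\dots,N$, consider
\begin{equation}\label{eq:particles}
\begin{cases}
dX^{i,N}_t=b(t,X^{i,N}_t)\,dt+\sigma(t)\bigl(\sqrt{1-\rho(t)^2}\,dB^i_t+\rho(t)\,dB^0_t\bigr)-\alpha\,dL^N_t,\\[3pt]
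L^N_t=\frac1N\sum_{i=1}^N\mathbf 1_{\tau^{i,N}\le t},\qquad\tau^{i,N}=\inf\{t\ge0:X^{i,N}_t\le0\},
\end{cases}
\end{equation}
started from $X^i_0$. Simultaneous absorptions are resolved by the cascade rule
\begin{equation}\label{eq:cascade}
N\Delta L^N_t=\min\Bigl\{k\in\mathbb N_0:\#\bigl\{i:\tau^{i,N}\ge t,\ X^{i,N}_{t-}\le\alpha k/N\bigr\}\le k\Bigr\}.
\end{equation}
Solving from one absorption time to the next gives a unique adapted solution. Absorbed particles continue to follow \eqref{eq:particles}.

Let $\DR$ be the space of c\`adl\`ag paths on $[0,\infty)$ with the M1 topology. Spaces $\mathcal P(\cdot)$ of probability measures carry the topology of weak convergence. We study the empirical measures
\[
\bP^N:=\frac1N\sum_{i=1}^N\delta_{X^{i,N}}\in\mathcal P(\DR).
\]

\subsection{Relaxed solutions as limit points}

We use the notion of solution from \cite[Def.~3.1]{LS}.

\begin{defn}[Relaxed solutions]\label{def:relaxed}
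A relaxed solution consists of a c\`adl\`ag process $X$ with $X_0\sim\nu_0$, a two-dimensional Brownian motion $(B,B^0)$, and a random element $\bP$ of $\mathcal P(\DR)$, such that $X_0$, $B$ and $(B^0,\bP)$ are mutually independent and
\begin{equation}\label{rMV}\tag{rMV}
\begin{cases}
dX_t=b(t,X_t)\,dt+\sigma(t)\bigl(\sqrt{1-\rho(t)^2}\,dB_t+\rho(t)\,dB^0_t\bigr)-\alpha\,dL_t,\\[2pt]
L_t=\P(\tau\le t\mid B^0,\bP),\qquad L_0=0,\qquad\tau=\inf\{t\ge0:X_t\le0\},\\[2pt]
\bP=\mathrm{Law}(X\mid B^0,\bP).
\end{cases}
\end{equation}
\end{defn}

The surviving mass and its left limits are the following measures, computed from $\bP$:
\[
\bnu_t:=\P(X_t\in\cdot\,,\,t<\tau\mid B^0,\bP),\qquad\bnu_{t-}:=\P(X_{t-}\in\cdot\,,\,t\le\tau\mid B^0,\bP).
\]

\begin{thm}[Existence and convergence]\label{thm:main}
Under Assumption \ref{ass} below, every subsequence of $(\bP^N,B^0)$ has a further subsequence that converges in law. Every limit can be realised as the pair $(\bP,B^0)$ of a relaxed solution $(X,B,B^0,\bP)$ for which, almost surely,
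\begin{equation}\label{eq:PJC}
\Delta L_t=J(\bnu_{t-})\qquad\text{for all }t\ge0.
\end{equation}
\end{thm}

\begin{assump}[Coefficients and initial law]\label{ass}
The functions $b$, $\sigma$ and $\rho$ are Borel, and there are $C<\infty$ and $\epsilon\in(0,1)$ such that
\begin{gather*}
|b(t,x)-b(t,x')|\le C|x-x'|,\qquad|b(t,x)|\le C(1+|x|),\\
\epsilon\le\sigma(t)\le\epsilon^{-1},\qquad0\le\rho(t)\le1-\epsilon.
\end{gather*}
The law $\nu_0$ is carried by $(0,\infty)$ and satisfies $J(\nu_0)=0$.
\end{assump}

This is weaker than \cite[Assumption 3.4]{LS}. That assumption also asks for H\"older continuity of $\sigma$ and $\rho$ with exponent above $1/2$, for an eighth moment of $\nu_0$, and for $\nu_0([0,x])\le\frac{1-\epsilon}{2\alpha}x$ near zero. Our condition $J(\nu_0)=0$ is necessary, since it is \eqref{eq:PJC} at $t=0$. Like \cite{LS}, we make no claim about uniqueness of the limit.

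\subsection{Two closed inequalities}

Let $\CR$ be the space of continuous paths on $[0,\infty)$, with locally uniform convergence. Let $M$ be the set of non-decreasing right-continuous functions $\ell:[0,\infty)\to[0,1]$, extended by zero to negative times, with the metric $\int_0^\infty e^{-s}|\ell_s-\ell'_s|\,ds$. By Helly's selection theorem, $M$ is compact. Since
\[
\ell_s=\inf_{h>0}\frac1h\int_s^{s+h}\ell_r\,dr\qquad\text{and}\qquad\ell_{s-}=\sup_{h>0}\frac1h\int_{s-h}^s\ell_r\,dr,
\]
the map $(s,\ell)\mapsto\ell_s$ is upper semicontinuous and $(s,\ell)\mapsto\ell_{s-}$ is lower semicontinuous. In particular, $\ell^n\to\ell$ implies
\begin{equation}\label{eq:semi}
\ell_{t-}\le\liminf_n\ell^n_t\le\limsup_n\ell^n_t\le\ell_t\qquad\text{for all }t\ge0.
\end{equation}

We record each particle through its continuous part $U^{i,N}:=X^{i,N}+\alpha L^N$ and the loss, and set
\[
\bQ^N:=\frac1N\sum_{i=1}^N\delta_{(U^{i,N},L^N)}\in\mathcal P(\CR\times M).
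\]
For $t\ge0$ and $c\in[0,1]$, define
\begin{align*}
G_t&:=\{(u,\ell)\in\CR\times M:u_s<\alpha\ell_{s-}\text{ for some }s\in[0,t]\},\\
F_{t,c}&:=\{(u,\ell)\in\CR\times M:u_s\le\alpha(\ell_s\wedge c)\text{ for some }s\in[0,t]\}.
\end{align*}
Lower semicontinuity shows that $G_t$ is open. Upper semicontinuity and compactness of bounded time intervals show that $F_{t,c}$ is closed and that $F_{t,c}=\bigcap_{r>t}F_{r,c}$.

\begin{lem}[Capped loss]\label{lem:cap}
Let $\mathcal K$ be the set of pairs $(Q,\ell)\in\mathcal P(\CR\times M)\times M$ such that
\begin{equation}\label{eq:two}
Q(G_t)\le\ell_t\quad\text{and}\quad Q(F_{t,c})\ge\ell_t\wedge c\qquad\text{for all }t\ge0,\ c\in[0,1].
\end{equation}
Then $\mathcal K$ is closed, and $(\bQ^N,L^N)\in\mathcal K$ for every $N$.
\end{lem}

\begin{proof}
Let $(Q^n,\ell^n)\in\mathcal K$ converge to $(Q,\ell)$, and let $r>t$. The portmanteau theorem and \eqref{eq:semi} give
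\[
Q(G_t)\le\liminf_n\ell^n_t\le\ell_t,\qquad Q(F_{r,c})\ge\limsup_n\ell^n_r\wedge c\ge\ell_t\wedge c.
\]
Letting $r\downarrow t$ shows that $(Q,\ell)\in\mathcal K$.

Now consider the particles. Those in $G_t$ are absorbed by time $t$, so $\bQ^N(G_t)\le L^N_t$. If $c\ge L^N_t$, the cap has no effect on $[0,t]$, and $\bQ^N(F_{t,c})=L^N_t$. Otherwise there is an $r\le t$ with $L^N_{r-}\le c<L^N_r$. The $NL^N_{r-}$ particles absorbed before $r$ lie in $F_{t,c}$. The integer $k:=\lfloor N(c-L^N_{r-})\rfloor$ is smaller than $N\Delta L^N_r$, so by \eqref{eq:cascade} at least $k+1$ other particles have $X^{i,N}_{r-}\le\alpha k/N$. These satisfy $U^{i,N}_r\le\alpha c=\alpha(L^N_r\wedge c)$, so they also lie in $F_{t,c}$. Hence $\bQ^N(F_{t,c})\ge L^N_{r-}+(k+1)/N>c$.
\end{proof}

\subsection{Compactness and construction of the limit}\label{sec:construct}

For $(z,\ell)\in\CR\times M$, let $\Phi(z,\ell)\in\CR$ be the unique solution $u$ of
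\[
u_t=z_t+\int_0^tb(s,u_s-\alpha\ell_s)\,ds.
\]
By Gr\"onwall's lemma,
\[
\sup_{s\le t}|\Phi(z,\ell)_s-\Phi(z',\ell')_s|\le e^{Ct}\Bigl(\sup_{s\le t}|z_s-z'_s|+C\alpha\int_0^t|\ell_s-\ell'_s|\,ds\Bigr),
\]
so $\Phi$ is continuous and non-anticipating. For $(\mu,y,\ell)\in\mathcal P(\CR)\times\CR\times M$, let $\mathcal Q(\mu,y,\ell)$ be the image of $\mu$ under $z\mapsto(\Phi(z+y,\ell),\ell)$. This is the image of $\mu\otimes\delta_{(y,\ell)}$ under a fixed continuous map, so $\mathcal Q$ is continuous. Put
\[
Y^0:=\int_0^\cdot\sigma\rho\,dB^0,\qquad Z^i:=X^i_0+\int_0^\cdot\sigma\sqrt{1-\rho^2}\,dB^i,\qquad\mathbf m^N:=\frac1N\sum_{i=1}^N\delta_{Z^i}.
\]
Then \eqref{eq:particles} gives $\bQ^N=\mathcal Q(\mathbf m^N,Y^0,L^N)$.

The $Z^i$ are i.i.d., so $\mathbf m^N\to m:=\mathrm{Law}(Z^1)$ almost surely. The law of $(B^0,Y^0)$ does not depend on $N$, and $M$ is compact. Hence any subsequence has a further subsequence along which
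\begin{equation}\label{eq:conv1}
(\mathbf m^N,B^0,Y^0,L^N)\Rightarrow(m,B^0,Y^0,L),
\end{equation}
with the limit defined on some complete probability space $(\Omega^0,\P^0)$. There $Y^0$ is still the Wiener integral $\int_0^\cdot\sigma\rho\,dB^0$, because the joint law of $(B^0,Y^0)$ is unchanged. By continuity of $\mathcal Q$,
\begin{equation}\label{eq:conv2}
(\bQ^N,L^N,B^0)\Rightarrow(\bQ,L,B^0),\qquad\bQ:=\mathcal Q(m,Y^0,L).
\end{equation}
Lemma \ref{lem:cap} now shows that $(\bQ,L)\in\mathcal K$ almost surely. In particular, $\nu_0([0,\alpha c])=\bQ(F_{0,c})\ge c$ for all $c\le L_0$. Thus $L_0\le J(\nu_0)$, that is,
\begin{equation}\label{eq:L0}
L_0=0\quad\text{almost surely}.
\end{equation}

Take a second space $(\Omega^1,\P^1)$ carrying $X_0\sim\nu_0$ and an independent Brownian motion $B$. On $(\Omega,\P):=(\Omega^0\times\Omega^1,\P^0\otimes\P^1)$, define
\[
Z:=X_0+\int_0^\cdot\sigma\sqrt{1-\rho^2}\,dB,\qquad U:=\Phi(Z+Y^0,L),\qquad X:=U-\alpha L,
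\]
and $\tau:=\inf\{t\ge0:X_t\le0\}$. Then $X$ satisfies the first line of \eqref{rMV}. For fixed $\omega^0\in\Omega^0$, the law of $(U,L)$ under $\P^1$ is $\bQ$. We let $\bP$ be the law of $X$ under $\P^1$.

The product structure makes $X_0$, $B$ and $(B^0,\bP)$ mutually independent. Moreover, $\bP$ is the conditional law of $X$ given $\omega^0$, so $\bP=\mathrm{Law}(X\mid B^0,\bP)$ by the tower property. Accordingly,
\[
\bnu_t=\P^1(X_t\in\cdot\,,\,t<\tau),\qquad\bnu_{t-}=\P^1(X_{t-}\in\cdot\,,\,t\le\tau).
\]
It remains to identify $L$ and its jumps. For this we need to know that $L$ does not anticipate $B^0$, which is checked in Section \ref{sec:filtration}.

\begin{lem}[Filtration]\label{lem:filtration}
Let $(\mathcal F^0_t)$ be the usual augmentation of the filtration generated by $(B^0,L)$ on $\Omega^0$, and $(\mathcal F_t)$ that of the filtration generated by $(X_0,B,B^0,L)$ on $\Omega$. Then $B^0$ is an $(\mathcal F^0_t)$-Brownian motion, $(B,B^0)$ is an $(\mathcal F_t)$-Brownian motion, and $X$ is $(\mathcal F_t)$-adapted.
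\end{lem}

\begin{prop}[Identification of the loss]\label{prop:loss}
For $\P^0$-almost every $\omega^0$ and all $t\ge0$,
\begin{equation}\label{eq:loss}
L_t=\P^1(\tau\le t)\qquad\text{and}\qquad J(\bnu_{t-})=\Delta L_t+J(\bnu_t).
\end{equation}
\end{prop}

\begin{proof}
On $\{\tau<\infty\}$, let $V_h$ be the increment of $Z+Y^0$ over $[\tau,\tau+h]$. By Lemma \ref{lem:filtration}, $V$ is a Brownian motion run at speed $\sigma(\tau+h)^2\ge\epsilon^2$, so $\liminf_{h\downarrow0}V_h/h=-\infty$ almost surely. Since $X_\tau\le0$ and $L$ is non-decreasing, $X_{(\tau+h)-}\le V_h+O(h)$. Hence, almost surely, $(U,L)\in G_r$ for every $r>\tau$. By Fubini's theorem and \eqref{eq:two}, for almost every $\omega^0$ and all $t<r$,
\[
L_t\le\bQ(F_{t,1})=\P^1(\tau\le t)\le\bQ(G_r)\le L_r.
\]
Letting $r\downarrow t$ proves the first identity.

Next, let $0\le x\le\Delta L_t$ and $c:=L_{t-}+x$. Then $(U,L)\in F_{t,c}$ exactly when $\tau<t$ or $X_{t-}\le\alpha x$. Since $X_{t-}\ge0$ on $\{t\le\tau\}$, this gives $\bQ(F_{t,c})=L_{t-}+\bnu_{t-}([0,\alpha x])$. So \eqref{eq:two} yields
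\[
\bnu_{t-}([0,\alpha x])\ge x\qquad\text{for }0\le x\le\Delta L_t.
\]
On the other hand, $X_t=X_{t-}-\alpha\Delta L_t$, so for every $x\ge0$,
\[
\bnu_{t-}([0,\alpha(\Delta L_t+x)])=\P^1(t\le\tau,\,X_t\le\alpha x)=\Delta L_t+\bnu_t([0,\alpha x]).
\]
The last two displays give the second identity.
\end{proof}

\subsection{No jump stops short}

By \eqref{eq:loss}, the minimality constraint says precisely that $J(\bnu_t)=0$ for all $t$. If $J(\bnu_t)>0$, then for some rational $\delta>0$,
\begin{equation}\label{eq:crit}
\alpha\,\bnu_t([0,x])\ge x\qquad\text{for all }x\in[0,\delta].
\end{equation}
We show that this forces an upward bias in the common noise just after $t$. Set $h_n:=1/(n\log n)$ for $n\ge2$.

\begin{lem}[Upward bias]\label{lem:bias}
Fix an $\omega^0$ for which \eqref{eq:loss} holds at all times. If \eqref{eq:crit} holds for some $t\ge0$ and $\delta>0$, then
\[
\sum_{n=2}^k\bigl(Y^0_{t+h_n}-Y^0_t\bigr)\longrightarrow+\infty\qquad\text{as }k\to\infty.
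\]
\end{lem}

\begin{proof}
We work under $\P^1$, and constants may depend on $\omega^0$, $t$ and $\delta$. Write
\[
y_s:=Y^0_{t+s}-Y^0_t,\qquad\lambda_s:=\alpha(L_{t+s}-L_t),\qquad W_s:=Z_{t+s}-Z_t.
\]
Only $W$ is random, and it is independent of $(X_t,\mathbf 1_{t<\tau})$. By Gr\"onwall's lemma there is a constant $C'$ such that, on $\{0<X_t\le\delta\}$, the drift of $X$ during $[t,t+1]$ is bounded by the integrable variable $R:=C'(1+\sup_{s\le1}|W_s|)$.

Let $0<g<h\le1$, and let $S\in\{g,h\}$ be the time at which $W$ is smaller. Each value of $S$ has probability $1/2$, and
\[
-2\,\E^1[W_S]=\E^1|W_h-W_g|\ge\kappa\sqrt{h-g},\qquad\kappa:=\sqrt{2\epsilon^3/\pi}.
\]
Put $H:=\lambda_S-y_S-W_S-Rh$. If $t<\tau$ and $X_t\le H\wedge\delta$, then $X_{t+S}\le X_t-H\le0$, so $\tau\le t+h$. Conditioning on $W$ and using \eqref{eq:crit}, we obtain
\[
\lambda_h=\alpha\,\P^1(t<\tau\le t+h)\ge\E^1[(H\wedge\delta)^+]\ge\E^1[H]-\E^1[(H-\delta)^+].
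\]
For small $h$, right-continuity gives $\lambda-y\le\delta/2$ on $[0,h]$. Then
\[
(H-\delta)^+\le(|W_S|-\delta/2)^+\le(W_g^2+W_h^2)/(2\delta),
\]
which has mean $O(h)$. Therefore $2\lambda_h\ge\lambda_g+\lambda_h-y_g-y_h+\kappa\sqrt{h-g}-O(h)$, that is,
\[
y_g+y_h\ge\kappa\sqrt{h-g}-(\lambda_h-\lambda_g)-O(h),
\]
uniformly in $g\in(0,h)$.

Now take $(g,h)=(h_{n+1},h_n)$. Since $h_n-h_{n+1}\ge1/(n(n+1)\log n)$, we have $\sqrt{h_n-h_{n+1}}\ge\frac12h_n\sqrt{\log n}$. So for all large $n$,
\[
y_{h_{n+1}}+y_{h_n}\ge h_n-(\lambda_{h_n}-\lambda_{h_{n+1}}).
\]
Sum over $n$. The terms in $\lambda$ telescope, $\sum_nh_n=\infty$, and $y_{h_n}\to0$. The claim follows.
\end{proof}

\begin{prop}[Stability after each time]\label{prop:stable}
Almost surely, $J(\bnu_t)=0$ for all $t\ge0$.
\end{prop}

\begin{proof}
Fix a rational $\delta>0$, and let $\theta$ be the infimum of the times $t$ at which \eqref{eq:crit} holds. It suffices to show that $\theta=\infty$ almost surely. In \eqref{eq:crit} it is enough to consider rational $x$, and each process $t\mapsto\bnu_t([0,x])$ is $(\mathcal F^0_t)$-progressive by Fubini's theorem. Hence $\theta$ is a stopping time, by the d\'ebut theorem.

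If $t_n\downarrow t$, then right-continuity of $X$ and Fatou's lemma give
\[
\limsup_n\P^1(t_n<\tau,\,X_{t_n}\le x)\le\P^1(t<\tau,\,X_t\le x).
\]
So \eqref{eq:crit} holds at $\theta$ itself whenever $\theta<\infty$. By Lemma \ref{lem:bias}, the sums $\Sigma_k:=\sum_{n=2}^k(Y^0_{\theta+h_n}-Y^0_\theta)$ then tend to $+\infty$. However, by Lemma \ref{lem:filtration} and the strong Markov property, $\Sigma_k$ is a centred, possibly degenerate, Gaussian variable given $\mathcal F^0_\theta$. Consequently
\[
\P^0(\theta<\infty)=\lim_k\P^0(\theta<\infty,\,\Sigma_k>0)\le\tfrac12\,\P^0(\theta<\infty),
\]
and this probability must be zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Given a subsequence, pass to a further one satisfying \eqref{eq:conv1}, and construct $(X,B,B^0,\bP)$ as in Section \ref{sec:construct}. By \eqref{eq:L0} and the first identity in \eqref{eq:loss}, this is a relaxed solution. The second identity and Proposition \ref{prop:stable} give \eqref{eq:PJC}.

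It remains to show that $(\bP^N,B^0)\Rightarrow(\bP,B^0)$. Convergence in $\DR$ means M1 convergence on $[0,T]$ for every continuity point $T>0$ of the limit. We use three standard facts from \cite[Thm.~11.5.2, Cors.~12.5.1 and 12.7.1]{Whitt}:
\begin{itemize}
\item the Borel $\sigma$-algebra of the M1 topology is generated by the evaluations;
\item monotone functions converge in M1 on $[0,T]$ if they converge pointwise on a dense set containing $0$ and $T$;
\item addition is M1 continuous at pairs of paths with no common jump.
\end{itemize}
Together with \eqref{eq:semi}, these show that $\pi(u,\ell):=u-\alpha\ell$ is a Borel map from $\CR\times M$ to $\DR$ which is continuous wherever $\ell_0=0$. Hence $Q\mapsto Q\circ\pi^{-1}$ is continuous at every $Q$ carried by $\{\ell_0=0\}$. By \eqref{eq:L0}, $\bQ$ is almost surely such a measure. Since $\bP^N=\bQ^N\circ\pi^{-1}$ and $\bP=\bQ\circ\pi^{-1}$, the convergence follows from \eqref{eq:conv2} and the continuous mapping theorem.

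Finally, starting from a subsequence along which $(\bP^N,B^0)$ already converges shows that every limit arises in this way.
\end{proof}

\section{The filtration and a remark on finite horizons}\label{sec:filtration}

\begin{proof}[Proof of Lemma \ref{lem:filtration}]
Fix $r>0$. The particle system is adapted, so $B^0_{r+\cdot}-B^0_r$ is independent of $(B^0_s,\int_0^sL^N_v\,dv)_{s\le r}$. Both are continuous functions of $(B^0,L^N)\in\CR\times M$, so by \eqref{eq:conv1} the independence persists with $L$ in place of $L^N$. By right-continuity, the integrals determine $L$ on $[0,r)$. Thus $B^0_{r+\cdot}-B^0_r$ is independent of $\mathcal F^0_t$ for every $t<r$. By the product structure, the increments of $(B,B^0)$ after $r$ are then independent of $\mathcal F_t$. Letting $r\downarrow t$ proves the two Brownian properties. The process $X$ is adapted because $\Phi$ is non-anticipating.
\end{proof}

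\begin{rem}[Finite horizons]
We have worked directly on $[0,\infty)$. The proofs in \cite{LS} fix a horizon $T$ and prolong each particle by its own Brownian motion on an auxiliary interval $(T,\bar T]$. To recover that setting, take $b=0$, $\sigma=1$ and $\rho=0$ after $T$, as Assumption \ref{ass} permits. The prolonged particles are then $U^{i,N}-\alpha L^N_{\cdot\wedge T}$. Include $L^N_{\cdot\wedge T}\in M$ as one more coordinate in \eqref{eq:conv1}. Its limit $\tilde L$ equals $L$ on $[0,T)$ and is constant from $T$ on. The continuous mapping argument above then shows that the prolonged empirical measures converge on $[0,\bar T]$ to the law of $U-\alpha\tilde L$ under $\P^1$. On $[0,T)$, this process is the solution $X$.
\end{rem}

\end{document}
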